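\documentclass[10pt,a4paper]{article}
\usepackage{indentfirst,amsmath,amssymb,bm,slashed,geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{\textbf{The reactions $e^{+}e^{-}\to f_1(1285)\gamma$ and $a_1(1260)\gamma$ near threshold beyond one-photon annihilation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reactions $e^{+}e^{-}\to A\gamma$, $A=f_1(1285),\,a_1(1260)$, are studied for arbitrary transition form factors, with one-photon and two-photon annihilation added coherently. The two-photon amplitude is obtained through next-to-leading order in the photon energy. Besides the terms fixed by Low's theorem, it contains a finite collinear term, given by one moment of a singly virtual form factor. The interference of the two mechanisms is found in closed form. We derive a lower bound on the cross section which is set by the electron width of the meson and holds for any one-photon amplitude. It grows as $(s-M_A^2)^{-1}$ towards threshold, whereas the existing prediction vanishes as $(s-M_A^2)^{3}$. For $f_1(1285)\gamma$ at $\sqrt s=1350$ MeV the bound is $0.9$ pb with the central electron width of SND and $2.1$ pb with that of CMD-3, against the predicted $0.068$ pb.
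\end{abstract}

\section{Introduction}
The production of a $C$-even meson together with a photon in $e^{+}e^{-}$ collisions is a standard source of information on timelike transition form factors and on radiative decays of vector mesons. For the light axial-vector mesons the cross sections were calculated by Volkov, Pivovarov and Osipov \cite{VPO} in the extended Nambu--Jona-Lasinio (NJL) model, with the quark triangle of \cite{OPV}; see also the review \cite{Review}. To our knowledge this is still the only dedicated prediction in the threshold region. It includes one-photon annihilation only.

Much has been learned about the two-photon couplings of these mesons since then. The $f_1(1285)$ form factors have been constrained by data and by short-distance QCD, and the decay $f_1\to e^+e^-$ has been calculated \cite{Rudenko,MR,HS,ZHK,HKZ}. In 2026 CMD-3 reported evidence for $e^+e^-\to f_1$ at $4.5\sigma$ \cite{CMD}, and SND found a $2.4\sigma$ signal \cite{SND}. Direct production of the $a_1(1260)$ has been discussed as a source of charge asymmetry in $e^+e^-\to3\pi(\gamma)$ \cite{Asym}. A directly produced resonance has a radiative tail \cite{BM,KF}, which is part of the line shape fitted in \cite{SND}. This tail and one-photon annihilation lead to the same state $A\gamma$, so their amplitudes must be added.

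Here we construct the combined amplitude without a model for the form factors. Low's theorem \cite{Low} does not suffice for this, since for light electrons it receives corrections from collinear loop momenta \cite{DelDuca,LNS,CES}. In our case they are not suppressed by $\alpha$, because the nonradiative amplitude is itself a loop. We calculate this correction and the interference, and then determine how much of the cross section no one-photon amplitude can cancel.

\section{The vertices and the tree amplitudes}
Let $A$ be a narrow $1^{++}$ meson with mass $M$, momentum $P$ and polarization $\eta$. Its most general two-photon vertex is $(ie^2/M^2)\sum_i T_i^{\mu\nu\tau}\mathcal F_i(q_1^2,q_2^2)$, where \cite{HS,ZHK}
\begin{gather}
T_1^{\mu\nu\tau}=\epsilon^{\mu\nu q_1q_2}(q_1-q_2)^\tau,\qquad
T_2^{\mu\nu\tau}=\epsilon^{\tau\nu q_1q_2}q_1^\mu+\epsilon^{\tau\mu\nu q_2}q_1^2,\nonumber\\
T_3^{\mu\nu\tau}(q_1,q_2)=-T_2^{\nu\mu\tau}(q_2,q_1).
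\label{BTT}
\end{gather}
The form factors are free of kinematic singularities, and $\mathcal F_1$ is antisymmetric. The vertex is transverse in each photon and vanishes linearly with each photon momentum. At $q_1^2=q_2^2=0$ only terms proportional to $q_1^\mu$ or $q_2^\nu$ survive.

For $e^-(p_1)e^+(p_2)\to A(P,\eta)\gamma(k,\varepsilon)$ put $q=p_1+p_2$ and $j^\mu=\bar v\gamma^\mu u$. A photon of helicity $\lambda=\pm1$ has an (anti-)self-dual field strength, which removes the Levi-Civita tensor. In the gauge $\varepsilon\cdot q=0$, and with a choice of the common sign of the $\mathcal F_i$, the one-photon amplitude is
\begin{gather}
\mathcal M_1=\lambda\frac{e^3}{M^2}\left[F_T(q^2)(k\cdot\eta^*)(\varepsilon^*\cdot j)-F_L(q^2)(k\cdot j)(\varepsilon^*\cdot\eta^*)\right],\label{M1}\\
F_L=\mathcal F_2(q^2,0),\qquad F_T=\mathcal F_2(q^2,0)+\left(1-M^2/q^2\right)\mathcal F_1(q^2,0).\nonumber
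\end{gather}
Both functions are regular at $q^2=0$. The NJL vertex has $F_L=F_T$.

We neglect $m_e$ except for emission along the beams. The amplitude of $e^+e^-\to A$ is then $g\,\bar v\slashed\eta^*\gamma_5u$, with a complex constant $g=O(\alpha^2)$, and
\begin{equation}
\Gamma_{ee}\equiv\Gamma(A\to e^+e^-)=\frac{|g|^2M}{12\pi}.
\end{equation}
If this vertex were pointlike, radiation from the leptons would give
\begin{equation}
\mathcal M_p=eg\,\bar v\left[\slashed\eta^*\gamma_5S(p_1-k)\slashed\varepsilon^*+\slashed\varepsilon^*S(k-p_2)\slashed\eta^*\gamma_5\right]u,\qquad S(p)=\frac{\slashed p}{p^2}.
\label{Mp}
\end{equation}

In the centre-of-mass frame we direct the photon along the third axis and the electron along $\hat{\bm p}=(\sin\theta,0,c)$, $c=\cos\theta$. We use
\begin{equation}
r=\frac{M^2}{s},\quad x=1-r=\frac{2k^0}{\sqrt s},\quad
\varepsilon_\pm=\eta_\pm=\frac{(0,1,\pm i,0)}{\sqrt2},\quad
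\eta_0=\frac{(-x,0,0,2-x)}{2\sqrt r}.
\end{equation}
By parity it is enough to take a right-handed electron. The two-component spinors are $s^{1/4}\chi_\uparrow$ and $s^{1/4}\chi_\downarrow$, with $\chi_\uparrow=(\cos\frac\theta2,\sin\frac\theta2)^T$ and $\chi_\downarrow=(-\sin\frac\theta2,\cos\frac\theta2)^T$. Then $j=\sqrt s\,(0,\bm J)$ with $\bm J=(c,i,-\sin\theta)$, and
\begin{equation}
\mathcal M_p=\frac{eg}{x}\,\chi_\downarrow^\dagger\left[\frac{4\hat{\bm p}\cdot\bm\varepsilon^*}{\sin^2\theta}\,\hat\eta
-\frac{x\,\hat\eta\,(1+\sigma_3)\,\bm\sigma\!\cdot\!\bm\varepsilon^*}{1-c}
+\frac{x\,\bm\sigma\!\cdot\!\bm\varepsilon^*(1+\sigma_3)\,\hat\eta}{1+c}\right]\chi_\uparrow,
\end{equation}
where $\hat\eta=\eta^{*0}-\bm\sigma\cdot\bm\eta^*$. We write each amplitude with polarizations $\varepsilon_\lambda$, $\eta_m$ as $(2e/x)H^\lambda_m$, so that
\begin{equation}
\frac{d\sigma}{dc}=\frac{\alpha}{4sx}\sum_{\lambda,m}|H^\lambda_m|^2 .
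\label{norm}
\end{equation}
For $(H^+_+,H^+_0,H^+_-)$ substitution gives
\begin{align}
\mathcal M_p:&\quad g\left(-\cot\tfrac\theta2,\ \sqrt{2r},\ r\tan\tfrac\theta2\right),\label{Hp}\\
\mathcal M_1:&\quad \left(0,\ \sqrt{r/2}\,f_T(1+c),\ rf_L\sin\theta\right),\qquad
f_{L,T}=\frac{\pi\alpha x^2}{r^2}F_{L,T}(s).\label{H1}
\end{align}
The other photon helicity follows from $CP$ invariance,
\begin{equation}
H^-_m(\theta)=(-1)^mH^+_{-m}(\pi-\theta).
\label{CP}
\end{equation}
The one-photon cross section is therefore
\begin{equation}
\sigma_1=\frac{2\alpha}{3sx}\left(r|f_T|^2+r^2|f_L|^2\right).
\label{s1}
\end{equation}
It reduces to the formula of \cite{VPO} for $|F_L|=|F_T|=\frac43M^2|S_{A\rho}+S_{A\omega}|$, in the notation of that paper. The ratio of (\ref{Hp}) to (\ref{H1}) is of order $\alpha/x^2$, so near threshold the extra power of $\alpha$ is no reason to omit two-photon annihilation.

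\section{The decays $(f_1(1285),a_1(1260))\to e^+e^-$}
Unitarity prevents $g$ from being arbitrarily small, as was observed for charmonium in \cite{KKS}. We need this relation in our conventions, because it also fixes the sign of $g$ relative to $F_{L,T}$. In this section all mesons have zero width and real couplings. The $\gamma\gamma$ cut vanishes by the Landau--Yang theorem, and the cuts with two vector mesons are closed since $M<2M_\rho$. Only the states $V\gamma$ with $y=M_V^2/M^2<1$ remain.

Let $F_{L,T}\simeq R_{L,T}/(M_V^2-q^2)$ near the pole, and let $g_V$ be the $Ve^+e^-$ coupling. The amplitudes of $e^+e^-\to V\gamma$ are given by (\ref{Hp}) with $g\to g_V$ and $r\to y$. Those of $V\gamma\to A$ follow by crossing from the residue of (\ref{M1}). For $\bm\eta=\bm J/\sqrt2$, $\lambda=+$ and the polarizations $m=+,0,-$ of $V$ they are
\begin{equation}
\frac{e^3(1-y)}{2Mg_V}\left(0,\ \frac{R_L(1+c)}{2\sqrt y},\ \frac{R_T\sin\theta}{\sqrt2}\right).
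\label{Vg}
\end{equation}
The nonradiative amplitude equals $-\sqrt2Mg$. The phase space is $(1-y)\,dc/16\pi$, and the two photon helicities contribute equally. The contribution of one pole to the unitarity relation is thus
\[
-\sqrt2M\im g=\frac{1-y}{16\pi}\,\frac{e^4}{\sqrt2M}\int_{-1}^1dc\,\left[R_L(1+c)+yR_T(1-c)\right],
\]
and summing over the poles we get
\begin{equation}
\im g=-\frac{\pi\alpha^2}{M^2}\sum_V(1-y)(R_L+yR_T).
\label{Img}
\end{equation}
With the residues of \cite{HKZ}, this reproduces the imaginary parts $(-1.68,\,1.81,\,4.38)\times10^{-3}$ of the three narrow-width isovector loop coefficients in Table~1 of that work. It also shows that $g=-e^4A_1$, where $A_1$ is the decay amplitude defined there.

For a single pole with $R_L=R_T=R$, the amplitudes (\ref{Vg}) give
\[
\Gamma(A\to V\gamma)=\frac{e^6R^2(1-y)^3(1+y)}{96\pi g_V^2M^3y},
\]
while $\Gamma(V\to e^+e^-)=g_V^2M_V/12\pi$. Since $|g|\geq|\im g|$,
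\begin{equation}
\Gamma_{ee}\geq\frac{3\alpha}{2}\,\frac{y(1+y)}{1-y}\,\frac{\Gamma(A\to V\gamma)\,\Gamma(V\to e^+e^-)}{M_V}.
\label{unit}
\end{equation}
The NJL values are $\Gamma(f_1\to\rho\gamma)=311$ keV and $\Gamma(a_1\to\rho\gamma)=26.8$ keV, with $g_\rho^2/4\pi=3$ \cite{OPV}. This coupling corresponds to $\Gamma(\rho\to e^+e^-)=4.6$ keV. The $\omega$ pole multiplies $\im g$ by $10/9$ for the $f_1$ and by $2$ for the $a_1$. Table~\ref{Tab1} compares the resulting bounds with other determinations.

\begin{table}[h]
\caption{The electron widths in eV, for $M_{f_1}=1282$ MeV and $M_{a_1}=1230$ MeV. Branching fractions are converted with $\Gamma_{f_1}=23$ MeV.}
\label{Tab1}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $f_1(1285)$ & $a_1(1260)$\\
\hline
Unitarity with the NJL couplings & $>0.019$ & $>0.006$\\
Form factor fit \cite{HKZ} & $0.051\pm0.014$ & \\
SND \cite{SND} & $0.08\pm0.03$ & \\
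CMD-3 \cite{CMD} & $0.19\pm0.06$ & \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{The processes $e^{+}e^{-}\to(f_1(1285),a_1(1260))\gamma$}
At order $e^5$ the virtual corrections to one-photon annihilation preserve the form (\ref{M1}). The meson cannot couple to one or three photons, by $C$ invariance. The only new diagrams are therefore those in which two virtual photons produce the meson and the real photon leaves the lepton line. Let $\bar vW^\mu(l)u$ be the order $e^3$ amplitude of $e^+e^-\gamma^*(l)\to A$ built from (\ref{BTT}); it obeys $l_\mu W^\mu=0$. With $Q=p_1-l$ and $Q'=Q-k$,
\begin{align}
i\mathcal M_2=e^2\!\int\!\frac{d^dl}{(2\pi)^d}\frac1{l^2}\,\bar v\big[&W^\mu S(Q')\gamma_\mu S(p_1-k)\slashed\varepsilon^*
+W^\mu S(Q')\slashed\varepsilon^*S(Q)\gamma_\mu\nonumber\\
&+\slashed\varepsilon^*S(k-p_2)W^\mu S(Q)\gamma_\mu\big]u.
\label{M2}
\end{align}
We expand this integral for $m_e^2/M^2\ll x\ll1$ by the method of regions \cite{BS}, keeping the orders $x^{-1}$ and $x^0$. Remainders are understood up to powers of $\ln x$. Under $\varepsilon^*\to k$ the first two terms in the bracket add up to $-W^\mu S(Q)\gamma_\mu$, which the third term cancels. No shift of $l$ is needed, so each region is gauge invariant by itself.

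In the hard region, $l\sim M$, the only singularities in $k$ are the poles of $S(p_1-k)$ and $S(k-p_2)$. The off-shell part of the adjacent loop is proportional to the inverse propagator and cancels the pole, while the on-shell part is $g\slashed\eta^*\gamma_5$. This region thus gives $\mathcal M_p+\varepsilon^*_\mu N^\mu(k)$ with $N^\mu$ regular in $k$. The condition $k_\mu N^\mu=0$ forces $N^\mu(0)=0$. This is Low's argument \cite{Low}.

The soft regions begin at order $x$. If a virtual photon is soft, the measure gives $x^4$, its propagator $x^{-2}$, the lepton propagators at most $x^{-2}$, and the vertex (\ref{BTT}) one power of $x$. If $Q$ is soft, the measure is compensated by two photon and two lepton propagators, each of order $x^{-1}$. But then $q_1\simeq p_1$ and $q_2\simeq p_2$. The leading terms of the vertex are proportional to $q_1^\mu$ or $q_2^\nu$, and the Dirac equation suppresses them by one power of $x$.

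There remain the two collinear regions. For the one along the electron, write
\[
l=zp_1+wn+l_\perp,\quad n=\frac{p_2}{p_1\cdot p_2},\quad \bar z=1-z,\quad t=-l_\perp^2,\quad \kappa=p_1\cdot k,
\]
with $w\sim t\sim\kappa\sim xM^2$. At leading power,
\[
l^2=2zw-t,\qquad Q^2=-2\bar zw-t,\qquad Q'^2=Q^2-2\bar z\kappa .
\]
The third term of (\ref{M2}) is scaleless here and vanishes. In the other two, gauge invariance allows the replacements
\[
\varepsilon^*\to a=\varepsilon^*-k\,\frac{p_1\cdot\varepsilon^*}{\kappa},\qquad
\gamma^\mu\to\Gamma^\mu=\gamma^\mu-\frac{l^\mu\slashed n}{z}.
\]
After them, only the components of $a$ and $\Gamma$ transverse to the beams contribute at leading power. Using $\slashed p_1u=0$ and $\slashed p_1\slashed nu=2u$, one finds
\begin{align}
\slashed Q'\Gamma^iS(p_1-k)\slashed a\,u&=-\bar z\,\gamma^i\slashed a\,u,\nonumber\\
\slashed Q'\slashed a\slashed Q\,\Gamma^iu&=\left[2(a\cdot l_\perp)\left(\slashed l_\perp\gamma^i+\frac{2\bar z}{z}l_\perp^i\right)-Q^2\slashed a\gamma^i\right]u.
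\end{align}
Both terms contribute at order $x^0$, so $W^\mu$ can be taken at $l=zp_1$. Corrections of relative order $\sqrt x$ are odd in $l_\perp$ and drop out. Averaging over the $d-2$ directions of $l_\perp$, we obtain
\begin{equation}
i\mathcal M_c^{(1)}=-e^2\!\int\!\frac{d^dl}{(2\pi)^d}\,\frac{\bar vW_iX^iu}{l^2Q'^2}\left[1+\frac{2t}{(d-2)zQ^2}\right],\qquad
X^i=z\slashed a\gamma^i+2\bar za^i .
\end{equation}
The $w$ integral vanishes unless $0<z<1$, and there it is given by the pole $l^2=0$. At this pole $Q^2=-t/z$, so the bracket equals $(d-4)/(d-2)$. At fixed $z$, the integral of $1/(l^2Q'^2)$ is $i(4\pi)^{-d/2}\Gamma(2-\frac d2)(2z\bar z\kappa)^{d/2-2}$. The product has a finite limit at $d=4$:
\begin{equation}
\mathcal M_c^{(1)}=\frac{\alpha}{4\pi}\int_0^1dz\,\bar vW_i(zp_1)X^iu .
\label{kernel}
\end{equation}
This is an abelian counterpart of the collinear convolution in the one-loop soft theorems of \cite{LNS,CES}.

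It remains to insert the hadronic vertex, with the meson at rest. On the right-handed spinor, $X^i$ acts as multiplication by the vector $(\bm a\cdot\bm J^*)\bm J+\bar z(\bm a\cdot\bm J)\bm J^*$. The amplitude $\bar vW_iu$ is (\ref{M1}) with $k\to-zp_1$ and $q^2=\bar zM^2$. It vanishes for the polarization $\bm J$, and for $\bm J^*$ it equals $-e^3zF_T(\bar zM^2)\,\hat{\bm p}\cdot\bm\eta^*$. Finally, $\bm a\cdot\bm J=(\lambda-1)/\sqrt2$. The electron region therefore contributes only for $\lambda=-$. The positron region is its image under (\ref{CP}) and contributes only for $\lambda=+$. Altogether,
\begin{equation}
\mathcal M_2=\mathcal M_p-\sqrt2\,\lambda\,e\,b\;\hat{\bm p}\cdot\bm\eta^*+O(x),\qquad
b=\alpha^2\!\int_0^1\!dz\,z\bar z\,F_T(\bar zM^2+i0).
\label{soft}
\end{equation}
The constant $b$ is of the same order in $\alpha$ as $g$. It involves the form factor only in the region of the Dalitz decay $A\to\gamma e^+e^-$.

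Adding (\ref{H1}), we arrive at the complete helicity amplitudes,
\begin{align}
H^+_+&=-g\cot\tfrac\theta2-\tfrac12xb\sin\theta,\nonumber\\
H^+_0&=\sqrt{2r}\left[g+\tfrac12f_T(1+c)\right]-\tfrac1{\sqrt2}\,xb\,c,\label{H}\\
H^+_-&=r\left[g\tan\tfrac\theta2+f_L\sin\theta\right]-\tfrac12xb\sin\theta .\nonumber
\end{align}
The one-photon terms are exact in $x$, and the omitted two-photon terms are $O(\alpha^2x^2)$. At order $x$ the product $g^*b$ cancels in the sum over $m$, because $\frac12\sin\theta\,(\tan\frac\theta2-\cot\frac\theta2)+c=0$. Hence, with the terms in $|g|^2$ and the interference accurate up to relative order $x^2$,
\begin{align}
\frac{d\sigma}{dc}=\frac{\alpha}{sx}\Big\{&|g|^2\Big[\frac{1+r^2}{\sin^2\theta}-\frac{x^2}{2}\Big]
+\frac r4|f_T|^2(1+c^2)+\frac{r^2}{2}|f_L|^2\sin^2\theta\nonumber\\
&+r\re\left[g^*(f_T+rf_L)\right]-\frac x2\re\left[b^*(f_Tc^2+f_L\sin^2\theta)\right]\Big\}.
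\label{ang}
\end{align}
Since $F_T(s)-F_L(s)=O(x)$, the interference in the second line is isotropic to this accuracy. It does not cancel in the total cross section.

Emission along the beams is described by the quasi-real electron formula \cite{BFK}, which holds for any $x$ and involves only the on-shell coupling $g$. In the integral of the first square bracket of (\ref{ang}) it replaces $\int dc/\sin^2\theta$ by $L=\ln(s/m_e^2)$ and adds $-2r$. The two-photon cross section thus has the familiar form \cite{BM},
\begin{equation}
\sigma_2=\frac{\alpha}{sx}\left[|g|^2(1+r^2)(L-1)+O(\alpha^4x^2)\right].
\label{s2}
\end{equation}
By the cancellation above there is no correction of relative order $x$, and the remainder contains no factor $L$.

We now separate the part of $\sigma_2$ that can interfere. Whatever the form factors, $\mathcal M_1$ lies in the span of the two waves in (\ref{H1}). Project $\mathcal M_2$ orthogonally on this span, with the scalar product defined by (\ref{norm}). The projection is (\ref{H1}) with $f_{T,L}$ replaced by $\frac32g_{T,L}$, where
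\begin{align}
g_T&=\frac1{2\sqrt{2r}}\int_{-1}^1dc\,(1+c)\,H_0^+\big|_{f=0}=g-\frac{xb}{6}+O(\alpha^2x^2),\nonumber\\
g_L&=\frac1{2r}\int_{-1}^1dc\,\sin\theta\,H_-^+\big|_{f=0}=g-\frac{xb}{3}+O(\alpha^2x^2).
\end{align}
Its cross section is $\sigma_\parallel=3\alpha(r|g_T|^2+r^2|g_L|^2)/(2sx)$. The rest of $\mathcal M_2$ adds incoherently and contributes $\sigma_{\min}=\sigma_2-\sigma_\parallel$. This gives our main result,
\begin{equation}
\sigma(e^+e^-\to A\gamma)=\sigma_{\min}+\frac{2\alpha}{3(s-M^2)}\left[r\left|f_T+\tfrac32g_T\right|^2+r^2\left|f_L+\tfrac32g_L\right|^2\right],
\label{main}
\end{equation}
\begin{equation}
\sigma\geq\sigma_{\min}=\frac{12\pi\alpha\,\Gamma_{ee}}{M(s-M^2)}\left[(1+r^2)(L-1)-\frac32r(1+r)+\frac32x\re\frac bg+O(x^2)\right].
\label{bound}
\end{equation}
Equality holds at $f_{T,L}=-\frac32g_{T,L}$, so the bound cannot be raised without information on $F_{L,T}(s)$. With $L\simeq16$, one-photon annihilation can cancel at most about a tenth of $\sigma_2$. If $\sigma_1$ is known but the phases are not, the triangle inequality gives
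\begin{equation}
\left(\sqrt{\sigma_1}-\sqrt{\sigma_\parallel}\right)^2\leq\sigma-\sigma_{\min}\leq\left(\sqrt{\sigma_1}+\sqrt{\sigma_\parallel}\right)^2 .
\label{band}
\end{equation}

The upper part of Table~\ref{Tab2} evaluates these formulas for the $f_1(1285)$ with $\Gamma_{ee}=0.08$ eV, the lower of the two measured central values, and with $b=0$. Both $\sigma_2$ and $\sigma_{\min}$ are proportional to $\Gamma_{ee}$ and share its uncertainty.

The lower part is an illustration in which the phases are fixed as well. It keeps only the symmetric isovector term of the vector meson dominance (VMD) representation of \cite{HKZ},
\begin{equation}
F_L=F_T=\frac{C_s}{2}\prod_{V=\rho,\rho'}\frac{M_V^2}{M_V^2-s-iM_V\Gamma_V},\qquad C_s=0.93,
\end{equation}
with masses $775$, $1465$ MeV and widths $148$, $400$ MeV. The corresponding loop amplitude is $A_1=C_s(3.00+4.10i)\times10^{-3}$ \cite{HKZ}. It gives $g=-(0.44+0.60i)\alpha^2$, or $\Gamma_{ee}=0.054$ eV. The integral in (\ref{soft}) is elementary at zero widths and gives $b=(-0.12+0.17i)\alpha^2$. A term of this size changes $\sigma_{\min}$ by less than $1\%$.

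\begin{table}[h]
\caption{The cross sections of $e^+e^-\to f_1(1285)\gamma$ in pb, integrated over all photon angles.}
\label{Tab2}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\sqrt s$, MeV & 1350 & 1450 & 1550\\
\hline
$\sigma_1$, NJL \cite{VPO} & 0.068 & 0.5 & 0.901\\
$\sigma_2$, Eq.~(\ref{s2}) & 1.00 & 0.35 & 0.19\\
$\sigma_{\min}$, Eq.~(\ref{bound}) & 0.90 & 0.32 & 0.18\\
$\sigma$ with the NJL $\sigma_1$, Eq.~(\ref{band}) & 0.91--1.23 & 0.60--1.10 & 0.86--1.33\\
\hline
$\sigma_1$, VMD & 0.71 & 8.4 & 18.5\\
$\sigma_2$, VMD & 0.67 & 0.23 & 0.13\\
Interference, VMD & 0.43 & 0.74 & 0.50\\
$\sigma$, VMD & 1.8 & 9.4 & 19\\
\hline
\end{tabular}
\end{center}
\end{table}

At $1350$ MeV the bound reads $\sigma\geq11.3\ \mathrm{pb}\times\Gamma_{ee}/\mathrm{eV}$. It exceeds the prediction of \cite{VPO} by a factor of $13$ with the central SND width, and of about $30$ with the CMD-3 width. A total cross section of $0.068$ pb would require $\Gamma_{ee}\lesssim0.006$ eV. This is three times less than unitarity allows for the NJL couplings themselves, so the conclusion does not rest on the measurements alone.

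Most photons of the two-photon mechanism travel close to the beams. For a photon detected at $|c|<c_0$, we integrate (\ref{ang}) and again minimize over $f_{L,T}$. At $b=0$ the result is
\begin{equation}
\sigma(|c|<c_0)\geq\frac{12\pi\alpha\,\Gamma_{ee}}{M(s-M^2)}\left[(1+r^2)\ln\frac{1+c_0}{1-c_0}-x^2c_0-\frac{3r^2c_0}{3-c_0^2}-\frac{6rc_0}{3+c_0^2}\right].
\end{equation}
For $c_0=0.8$, $\Gamma_{ee}=0.08$ eV and $\sqrt s=1350$ MeV this is $0.07$ pb, as large as the NJL cross section over the full solid angle.

For the $a_1(1260)$ we have only the unitarity bound of Table~\ref{Tab1}. It gives $\sigma\gtrsim0.04$, $0.02$ and $0.01$ pb at the same three energies. These values lie below the one-photon results $0.15$, $0.398$ and $0.474$ pb of \cite{VPO} and do not exclude them.

\section{Discussion and Conclusion}
Equations (\ref{H}) and (\ref{main}) describe threshold production of any narrow $1^{++}$ meson with a photon. The one-photon term, the interference and the two-photon term behave as $(s-M^2)^3$, $s-M^2$ and $(s-M^2)^{-1}$, and the earlier prediction contains only the first. The two models in Table~\ref{Tab2} differ in $\sigma_1$ by an order of magnitude or more. We do not resolve this difference, but the bound (\ref{bound}) does not depend on it. Conversely, an upper limit on $\sigma$ from VEPP-2000 would limit $\Gamma_{ee}$ with no assumption about $F_{L,T}(s)$. The new terms also matter for extracting the width of $\rho(1450)\to f_1\gamma$: with the NJL value of $\sigma_1$ and $\Gamma_{ee}=0.08$ eV, they raise the cross section at $1450$ MeV by a factor between $1.2$ and $2.2$.

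The results have three limitations. First, the meson is treated as narrow, which requires $s-M^2\gg M\Gamma_A$. For the $f_1(1285)$ at $1350$ MeV the ratio of these quantities is $6$. Closer to threshold, and throughout this region for the broad $a_1(1260)$, the formulas have to be folded with the line shape, so our $a_1$ numbers are only indicative. Second, the natural expansion parameter $xM^2/M_\rho^2$ is $0.3$ at $1350$ MeV but $0.9$ at $1550$ MeV. At the higher energies only the dominant term of (\ref{bound}), proportional to $L$ and exact in $x$, is under firm control. Third, each mechanism is taken at its lowest order in $\alpha$. Additional soft photons multiply $\sigma_2$ by approximately $x^\beta(1+3\beta/4)$, with $\beta=2\alpha(L-1)/\pi$ \cite{KF}. This factor is $0.9$ at $1350$ MeV and should be included in a comparison with data.

\begin{thebibliography}{99}
\bibitem{VPO} M.~K.~Volkov, A.~A.~Pivovarov and A.~A.~Osipov, arXiv:1706.01043.
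\bibitem{OPV} A.~A.~Osipov, A.~A.~Pivovarov and M.~K.~Volkov, arXiv:1705.05711.
\bibitem{Review} \emph{Low-energy interactions of mesons with participation of the first radially excited states in $U(3)\times U(3)$ NJL model}, arXiv:2201.03951.
\bibitem{Rudenko} A.~S.~Rudenko, Phys. Rev. D \textbf{96} (2017) 076004.
\bibitem{MR} A.~I.~Milstein and A.~S.~Rudenko, Phys. Lett. B \textbf{800} (2020) 135117.
\bibitem{HS} M.~Hoferichter and P.~Stoffer, JHEP \textbf{05} (2020) 159.
\bibitem{ZHK} M.~Zanke, M.~Hoferichter and B.~Kubis, JHEP \textbf{07} (2021) 106, arXiv:2103.09829.
\bibitem{HKZ} M.~Hoferichter, B.~Kubis and M.~Zanke, JHEP \textbf{08} (2023) 209, arXiv:2307.14413.
\bibitem{CMD} E.~P.~Solodov \emph{et al.} (CMD-3 Collaboration), arXiv:2608.03417.
\bibitem{SND} M.~N.~Achasov \emph{et al.} (SND Collaboration), arXiv:2609.11057.
\bibitem{Asym} \emph{Manifestation of $a_1(1260)$ meson in the process $e^+e^-\to\pi^+\pi^-\pi^0$}, arXiv:2409.01886; \emph{Charge asymmetry in the process $e^+e^-\to\pi^+\pi^-\pi^0\gamma$}, arXiv:2509.03245.
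\bibitem{BM} G.~Bonneau and F.~Martin, Nucl. Phys. B \textbf{27} (1971) 381.
\bibitem{KF} E.~A.~Kuraev and V.~S.~Fadin, Sov. J. Nucl. Phys. \textbf{41} (1985) 466.
\bibitem{Low} F.~E.~Low, Phys. Rev. \textbf{110} (1958) 974; S.~L.~Adler and Y.~Dothan, Phys. Rev. \textbf{151} (1966) 1267; T.~H.~Burnett and N.~M.~Kroll, Phys. Rev. Lett. \textbf{20} (1968) 86.
\bibitem{DelDuca} V.~Del Duca, Nucl. Phys. B \textbf{345} (1990) 369.
\bibitem{LNS} A.~J.~Larkoski, D.~Neill and I.~W.~Stewart, JHEP \textbf{06} (2015) 077, arXiv:1412.3108.
\bibitem{CES} M.~Czakon, F.~Eschment and T.~Schellenberger, \emph{Subleading effects in soft-gluon emission at one-loop in massless QCD}, JHEP \textbf{10} (2023) 126.
\bibitem{KKS} J.~H.~K\"uhn, J.~Kaplan and E.~G.~O.~Safiani, Nucl. Phys. B \textbf{157} (1979) 125.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B \textbf{522} (1998) 321.
\bibitem{BFK} V.~N.~Baier, V.~S.~Fadin and V.~A.~Khoze, Nucl. Phys. B \textbf{65} (1973) 381.
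\end{thebibliography}

\end{document}
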